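\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textit{\roman{enumi}.)}}

\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\SP}[1]{\langle #1\rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Fin}{\mathfrak{F}}
\newcommand{\Ccf}{C^\infty_{\mathrm{cf}}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\qi}{\boldsymbol{\iota}^*}
\newcommand{\qe}{\boldsymbol{e}}
\newcommand{\qeta}{\boldsymbol{\eta}}
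\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\prol}{prol}
\DeclareMathOperator{\Ad}{Ad}

\title{Parseval Frames and Strong Morita Equivalence\\
for Reduced Quantum Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gutt and Waldmann proved that the deformed functions on a principal
bundle form a strong Morita equivalence bimodule between the star
product algebra of the base and an algebra of finite rank operators.
The hard part of their theorem is the complete positivity of the inner
product.

We give a short proof. The frame operator of a family of localized
Fourier modes is the identity in the classical limit. Normalizing by
its inverse square root writes every Gram matrix as a convergent sum
of Hermitian squares. No Hochschild cohomology and no deformation of
vertical differential operators is needed, and the argument works for
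every surjective submersion.

We also recover the uniqueness of the inner product and the
application to phase space reduction. An example shows that the
continuity of positive functionals, which is assumed in the original
theorem, cannot be dropped.
\end{abstract}

\noindent MSC (2020): 53D55 (primary), 53D20, 16D90, 42C15 (secondary)

\tableofcontents

\section{Introduction}

Deformation quantization \cite{BFFLS} describes a quantum system by a
star product on its classical phase space $M$. If a Lie group $G$ acts
freely and properly on $M$ with momentum map $J$, the level set
$C=J^{-1}(0)$ is a principal bundle over the reduced space $X=C/G$.
Bordemann, Herbig and Waldmann \cite{BHW} quantized this reduction,
and their construction makes the functions on $C$ a bimodule over the
star product algebras of $M$ and $X$. To carry $^*$-representations
across such a bimodule one needs a completely positive algebra-valued
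inner product on it \cite{BW05}.

Gutt and Waldmann \cite{GW} obtained an inner product by integrating
over the fibres of $C\to X$. Their main result
\cite[Thm.~6.17]{GW} applies to any principal bundle and any
bidifferential deformation of the fibrewise $L^2$ product. It says that
the deformed module is a strong Morita equivalence bimodule between
the algebra of the base and the finite rank operators.

Their proof of complete positivity is the only one known to us. It
starts from the results of \cite{BNWW} on the uniqueness of the
deformed module and on its commutant, which rest on a computation of
Hochschild cohomology. It then constructs a local model for the
deformed vertical differential operators, equips this with an
involution, and finds local isometries with a standard inner product.
Finally it globalizes the involution and deforms a partition of unity
inside the resulting $^*$-algebra.

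We replace all of these steps by one application of Fourier inversion.
Let $\eta_j$ be Fourier modes in the fibre variables, cut off by a
partition of unity on $C$. We show in Section~\ref{sub:frame} that
\[
 K\psi=\sum\nolimits_j\eta_j\bullet\SP{\eta_j,\psi}
\]
converges and that $K=\id+O(\lambda)$. The operator $K$ is symmetric
by its very form. Hence the vectors $\qeta_j=K^{-1/2}\eta_j$ satisfy
\[
 \SP{\phi,\psi}=\sum\nolimits_j
 \cc{\SP{\qeta_j,\phi}}\star\SP{\qeta_j,\psi},
\]
and complete positivity can be read off. This proves the main result,
Theorem~\ref{thm:main}. The adjointability and uniqueness statements
of \cite[Thm.~6.15]{GW} are not needed for it, and follow in a few
lines in Section~\ref{sub:unique}.

The tools are familiar from other settings. Frames made of cut-off
exponentials go back to Daubechies, Grossmann and Meyer \cite{DGM}.
Normalization by $K^{-1/2}$ is the usual passage to a Parseval frame,
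see Frank and Larson \cite{FL} for Hilbert $C^*$-modules. Formal square
roots were used to compare deformed inner products on vector bundles
by Bursztyn and Waldmann \cite{BW00}, and again in \cite{GW}. From
\cite[Lem.~6.1, Props.~6.2 and 6.10]{GW} we keep two elementary ideas:
a unit vector takes care of the finite rank operators, and a
superposition of positive formal series is tested in its lowest order.
Our contribution is the observation that a frame can be normalized
directly in the given deformed module, globally and with no prior
knowledge of its structure.

The last two sections are not part of the proof of the main theorem.
In Section~\ref{sec:reduction} we verify its hypotheses for phase
space reduction and derive the reduced $^*$-involutions of \cite{GW}.
In Section~\ref{sec:example} we show that the continuity convention of
\cite[Rem.~6.9]{GW} is necessary. No result of \cite{GW} or
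\cite{BNWW} is used in our proofs.

\section{The classical and the deformed module}

We begin with the objects which enter the theorem. Manifolds are
second countable and functions are complex-valued.

\subsection{Integration along the fibres}

Let $p\colon C\to X$ be a surjective submersion with a smooth positive
density $\nu$ along the fibres. Let $\Ccf(C)$ consist of the smooth
functions whose support meets $p^{-1}(L)$ in a compact set for every
compact $L\subseteq X$. This space is preserved by differential
operators, and integration against $\nu$ defines
$p_*\colon\Ccf(C)\to C^\infty(X)$. The classical inner product is
$p_*(\cc\phi\psi)$. The case treated in \cite{GW} is that of a
principal $G$-bundle with
\begin{equation}\label{eq:haar}
 (p_*\phi)(p(c))=\int_G\phi(cg)\D g ,
\end{equation}
where $\mathrm{d}g$ is a left Haar measure.

We shall need a real function $\epsilon\in\Ccf(C)$ with
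\begin{equation}\label{eq:eps}
 p_*(\epsilon^2)=1 .
\end{equation}
To find one, choose $0\le f_i\in C_0^\infty(C)$ such that the open sets
$\{p_*(f_i^2)>0\}$ cover $X$, and a subordinate locally finite
partition of unity $(\sigma_i)$. Then $f=\sum_i(p^*\sigma_i)f_i$ lies
in $\Ccf(C)$ and $p_*(f^2)>0$. Put $\epsilon=f/p^*\sqrt{p_*(f^2)}$.

\subsection{Deformed inner products and positivity}

Let $\A=(C^\infty(X)[[\lambda]],\star)$, where $\star$ is a
bidifferential star product with unit $1$ which is Hermitian, i.e.\
$\cc{u\star v}=\cc v\star\cc u$. Let $\E=\Ccf(C)[[\lambda]]$ carry a
right $\A$-module structure
\[
 \phi\bullet u=\phi\,p^*u+\sum_{r\ge1}\lambda^r\rho_r(\phi,u)
\]
with bidifferential operators $\rho_r$. The map
$\phi\mapsto\phi\bullet1$ is idempotent and invertible, so
$\phi\bullet1=\phi$.

\begin{definition}\label{def:form}
A \emph{bidifferential form} is a map $h\colon\E\times\E\to\A$ given by
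$h(\phi,\psi)=p_*B(\cc\phi,\psi)$, where $B=\sum_r\lambda^rB_r$ is a
series of bidifferential operators on $C$. It is \emph{normalized} if
$B_0$ is the pointwise product. A \emph{bidifferential deformation} of
the classical inner product is a normalized form $\SP{\cdot,\cdot}$
with
\begin{equation}\label{eq:axioms}
 \cc{\SP{\phi,\psi}}=\SP{\psi,\phi}
 \quad\text{and}\quad
 \SP{\phi,\psi\bullet u}=\SP{\phi,\psi}\star u .
\end{equation}
\end{definition}

Such a deformation is non-degenerate: if $\phi$ starts with
$\lambda^r\phi_r\neq0$, then $\SP{\phi,\phi}$ starts with
$\lambda^{2r}p_*|\phi_r|^2\ne0$.

A non-zero series in $\mathbb{R}[[\lambda]]$ is positive if its first
non-zero coefficient is. A \emph{positive functional} on $M_n(\A)$ is
a $\mathbb{C}[[\lambda]]$-linear functional
$\omega=\sum_r\lambda^r\omega_r$ with $\omega(A^*\star A)\ge0$ for all
$A$. Exactly as in \cite[Rem.~6.9]{GW}, each $\omega_r$ is required to
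be continuous in the $C^\infty$-topology. An inner product is
\emph{completely positive} if all positive functionals are
non-negative on all Gram matrices $(\SP{\phi_a,\phi_b})_{a,b}$. It is
\emph{full} if its values span the algebra.

Let $\mathcal B$ be a $^*$-algebra which is idempotent (spanned by
products) and non-degenerate ($b\mathcal B=0$ implies $b=0$). A
\emph{strong Morita equivalence bimodule} \cite{BW05} is a
$(\mathcal B,\A)$-bimodule $\E$ with $\mathcal B\E=\E=\E\A$ which
carries non-degenerate, full and completely positive inner products
${}_{\mathcal B}\SP{\cdot,\cdot}$ and $\SP{\cdot,\cdot}$ with values
in $\mathcal B$ and $\A$, such that
\begin{equation}\label{eq:morita}
 \SP{b\phi,\psi}=\SP{\phi,b^*\psi},\qquad
 {}_{\mathcal B}\SP{\phi\bullet u,\psi}
 ={}_{\mathcal B}\SP{\phi,\psi\bullet\cc u},\qquad
 {}_{\mathcal B}\SP{\phi,\psi}\zeta=\phi\bullet\SP{\psi,\zeta}.
\end{equation}
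For us $\mathcal B$ is the algebra $\Fin(\E)$ of \emph{finite rank
operators}, spanned by the maps
$\Theta_{\phi,\psi}\colon\zeta\mapsto\phi\bullet\SP{\psi,\zeta}$, and
${}_{\mathcal B}\SP{\phi,\psi}=\Theta_{\phi,\psi}$.

Real powers of an operator $K=\id+O(\lambda)$ are defined by the
$\lambda$-adically convergent series
$K^s=\sum_m\binom sm(K-\id)^m$, and likewise for elements
$1+O(\lambda)$ of $\A$. The coefficients are real. So if $K$ is
\emph{symmetric}, i.e.\ $\SP{K\phi,\psi}=\SP{\phi,K\psi}$, then $K^s$
is symmetric too.

\section{The equivalence bimodule from a Parseval frame}

This section contains the whole proof of the main theorem. We fix a
bidifferential deformation $\SP{\cdot,\cdot}$.

\subsection{The frame operator}\label{sub:frame}

Choose countably many real functions $\chi_\alpha\in C_0^\infty(C)$
with locally finite supports and $\sum_\alpha\chi_\alpha^2=1$, each
supported in a submersion chart $U_\alpha\times Q$. Here $Q=(0,1)^N$,
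$p(x,y)=x$ and $\nu=\nu_\alpha(x,y)\D y$. For $k\in\mathbb{Z}^N$ put
\[
 w_k(y)=\exp(2\pi\I\,k\cdot y),\qquad
 \theta_\alpha=\chi_\alpha\nu_\alpha^{-1/2},\qquad
 \eta_{\alpha k}=\theta_\alpha w_k\in C_0^\infty(C).
\]
We write $j=(\alpha,k)$ and $\sum_j=\sum_\alpha\sum_k$. Convergence
always means convergence in the $C^\infty$-topology in each order of
$\lambda$.

\begin{lemma}\label{lem:frame}
For every bidifferential form $h$ the series
\begin{equation}\label{eq:K}
 K_h\psi=\sum\nolimits_j\eta_j\bullet h(\eta_j,\psi),\qquad\psi\in\E,
\end{equation}
converges, and $K_h$ is a formal series of differential operators. If
$h$ is normalized then $K_h=\id+O(\lambda)$. The series may be inserted
term by term into either argument of any bidifferential form.
\end{lemma}

\begin{proof}
Fix $\alpha$, work in its chart, and let $w$ be a function of $y$
alone. By the Leibniz rule, each order of
$B(\theta_\alpha\cc w,\psi)\nu_\alpha$ is a finite sum
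$\sum_\beta(\partial_y^\beta\cc w)D_\beta\psi$, with differential
operators $D_\beta$ supported in $\supp\chi_\alpha$. Integration by
parts in $y$ gives
\begin{equation}\label{eq:T}
 h(\theta_\alpha w,\psi)(x)=\int_Q\cc{w(y)}\,(T_\alpha\psi)(x,y)\D y .
\end{equation}
Similarly, each order of $(\theta_\alpha w)\bullet u$ is a finite sum
of terms
$c_{\beta\gamma}\,\partial_y^\beta w\,\partial_x^\gamma u
=c_{\beta\gamma}\,\partial_y^\beta\partial_x^\gamma(uw)$, so that
\begin{equation}\label{eq:S}
 (\theta_\alpha w)\bullet u=S_\alpha(uw).
\end{equation}
Here $S_\alpha$ and $T_\alpha$ are formal series of differential
operators which do not depend on $w$ and are supported in
$\supp\chi_\alpha$. In each power of $\lambda$ their orders are bounded
in terms of those of the $\rho_r$ and $B_r$.

Each coefficient of $T_\alpha\psi$ has compact support in
$U_\alpha\times Q$, and so is a smooth function on
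$U_\alpha\times\mathbb{R}^N/\mathbb{Z}^N$. By \eqref{eq:T}, the Fourier
coefficients of $T_\alpha\psi$ are $u_k=h(\eta_{\alpha k},\psi)$. The
Fourier series of a smooth function converges with all derivatives.
Hence \eqref{eq:S} yields
\[
 \sum\nolimits_k\eta_{\alpha k}\bullet u_k
 =S_\alpha\Bigl(\sum\nolimits_k u_kw_k\Bigr)=S_\alpha T_\alpha\psi ,
\]
and $K_h$ is the locally finite sum $\sum_\alpha S_\alpha T_\alpha$. If
$h$ is normalized, the zeroth orders of $S_\alpha$ and $T_\alpha$ are
multiplication by $\theta_\alpha$ and by $\theta_\alpha\nu_\alpha$.
The zeroth order of $K_h$ is then $\sum_\alpha\chi_\alpha^2=1$.

Finally, pair \eqref{eq:K} with some $\phi\in\E$ in a bidifferential
form. The sum over $k$ can be taken out, since its terms are supported
in the fixed compact set $\supp\chi_\alpha$. The sum over $\alpha$ can
be taken out because, over a compact subset of $X$, the support of each
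coefficient of $\phi$ meets only finitely many $\supp\chi_\alpha$.
\end{proof}

\subsection{The Parseval identity and complete positivity}

Let $K$ be the operator \eqref{eq:K} for $h=\SP{\cdot,\cdot}$.

\begin{proposition}[Parseval identity]\label{prop:parseval}
The operator $K$ is symmetric, and the vectors
$\qeta_j=K^{-1/2}\eta_j\in\E$ satisfy, for all $\phi,\psi\in\E$,
\begin{equation}\label{eq:parseval}
 \SP{\phi,\psi}
 =\sum\nolimits_j\cc{\SP{\qeta_j,\phi}}\star\SP{\qeta_j,\psi}.
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:frame} and \eqref{eq:axioms} give
\begin{equation}\label{eq:KK}
 \SP{\phi,K\psi}
 =\sum\nolimits_j\cc{\SP{\eta_j,\phi}}\star\SP{\eta_j,\psi}.
\end{equation}
Conjugating the right hand side exchanges $\phi$ and $\psi$. Thus $K$
is symmetric, and so is $R=K^{-1/2}$. Now replace $\phi,\psi$ in
\eqref{eq:KK} by $R\phi,R\psi$. The left hand side becomes
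$\SP{\phi,RKR\psi}=\SP{\phi,\psi}$, while
$\SP{\eta_j,R\phi}=\SP{\qeta_j,\phi}$.
\end{proof}

\begin{corollary}\label{cor:cp}
Every bidifferential deformation is completely positive.
\end{corollary}

\begin{proof}
Given $\phi_1,\dots,\phi_n\in\E$, let $A_j\in M_n(\A)$ have first row
$(\SP{\qeta_j,\phi_1},\dots,\SP{\qeta_j,\phi_n})$ and all other rows
zero. By \eqref{eq:parseval} the Gram matrix equals
$\sum_jA_j^*\star A_j$. By continuity, a positive functional $\omega$
maps it to the coefficientwise convergent sum
$\sum_j\omega(A_j^*\star A_j)$ of non-negative series. If these do not
all vanish, let $r$ be the lowest order occurring in any of them. Their
coefficients of $\lambda^r$ are all non-negative and one is positive.
So the sum is positive.
\end{proof}

\subsection{The main theorem}

What is left is algebra. For a principal bundle with the fibre integral
\eqref{eq:haar}, the following statement is \cite[Thm.~6.17]{GW}.

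\begin{theorem}[Strong Morita equivalence]\label{thm:main}
Let $p\colon C\to X$ be a surjective submersion with a positive fibre
density, and let $\SP{\cdot,\cdot}$ be a bidifferential deformation of
the classical inner product on $\E=\Ccf(C)[[\lambda]]$.
\begin{enumerate}
\item There is an $\qe\in\E$ with $\SP{\qe,\qe}=1$, and
$\SP{\cdot,\cdot}$ is full and completely positive.
\item The $\Fin(\E)$-valued inner product $\Theta_{\cdot,\cdot}$ is
completely positive.
\item $\E$ is a strong Morita equivalence bimodule between $\Fin(\E)$
and $\A$. Its classical limit is $\Ccf(C)$ with the classical inner
product and the classical finite rank operators.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:eps}, $a=\SP{\epsilon,\epsilon}$ is of the form
$1+O(\lambda)$, and it is real. Hence $\qe=\epsilon\bullet a^{-1/2}$
satisfies $\SP{\qe,\qe}=1$. Fullness follows from
$u=\SP{\qe,\qe\bullet u}$, and Corollary~\ref{cor:cp} completes the
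first part.

From \eqref{eq:axioms} we get $\Theta_{\phi,\psi}^*=\Theta_{\psi,\phi}$,
$b\,\Theta_{\phi,\psi}=\Theta_{b\phi,\psi}$ for $b\in\Fin(\E)$, and
$\Theta_{\phi\bullet u,\psi}=\Theta_{\phi,\psi\bullet\cc u}$. So
$\Theta_{\cdot,\cdot}$ is an inner product, full by definition, and
\eqref{eq:morita} holds. Moreover,
\[
 \Theta_{\phi,\psi}=\Theta_{\qe,\phi}^*\,\Theta_{\qe,\psi}
 \quad\text{and}\quad
 \Theta_{\phi,\qe}\,\qe=\phi .
\]
By the first identity, $(\Theta_{\phi_a,\phi_b})_{a,b}$ is the Hermitian
square of the matrix whose only non-zero row is
$(\Theta_{\qe,\phi_b})_b$. This proves the second part, and also shows
that $\Fin(\E)$ is idempotent. The second identity shows that
$\Fin(\E)\E=\E$ and that both $\Theta_{\cdot,\cdot}$ and $\Fin(\E)$ are
non-degenerate. Setting $\lambda=0$ turns $\bullet$,
$\SP{\cdot,\cdot}$ and $\Theta_{\cdot,\cdot}$ into their classical
counterparts, which finishes the third part.
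\end{proof}

\subsection{Adjoints and uniqueness}\label{sub:unique}

The same lemma gives the rigidity of the inner product. Let $\V$ be the
algebra of formal series of differential operators on $C$ which commute
with the right action of $\A$.

\begin{theorem}\label{thm:unique}
Let $\SP{\cdot,\cdot}$ and $\SP{\cdot,\cdot}'$ be bidifferential
deformations for the module structure $\bullet$.
\begin{enumerate}
\item Every $D\in\V$ has a unique adjoint $D^*\in\V$ with respect to
$\SP{\cdot,\cdot}$. This defines a $^*$-involution on $\V$ which
deforms the classical adjoint.
\item There is a $V=\id+O(\lambda)$ in $\V$ with
$\SP{\phi,\psi}'=\SP{V\phi,V\psi}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $h$ be a bidifferential form with
$h(\phi\bullet u,\psi\bullet v)=\cc u\star h(\phi,\psi)\star v$. Then
$K_h\in\V$ by \eqref{eq:K}, and in particular $K\in\V$. Term by term we
find
\[
 h(K\phi,\psi)=\sum\nolimits_j\SP{\phi,\eta_j}\star h(\eta_j,\psi)
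 =\SP{\phi,K_h\psi}.
\]
Therefore $h(\phi,\psi)=\SP{\phi,H\psi}$ with $H=K^{-1}K_h\in\V$.

For $h(\phi,\psi)=\SP{D\phi,\psi}$ this gives $D^*=H$. Uniqueness and
the rules of an involution follow from non-degeneracy, and the zeroth
order of the defining equation identifies the classical limit. For
$h=\SP{\cdot,\cdot}'$ the operator $H=\id+O(\lambda)$ is symmetric,
since $h$ is Hermitian. We take $V=H^{1/2}$.
\end{proof}

\begin{remark}
In \cite[Thm.~6.15]{GW} these assertions are phrased for a deformation
of the vertical differential operators, acting by operators
$D\,\bullet'=D+O(\lambda)$ in $\V$. Any such action is an isomorphism
onto $\V$. It is injective by its lowest order. It is surjective by
induction on the order, because the lowest coefficient of an element of
$\V$ commutes with all $p^*u$ and is therefore vertical. Thus
Corollary~\ref{cor:cp} and Theorem~\ref{thm:unique} contain all three
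parts of that theorem.
\end{remark}

\section{Application to phase space reduction}\label{sec:reduction}

We now check that the inner product which \cite{GW} attaches to a
Marsden--Weinstein quotient satisfies Definition~\ref{def:form}.

\subsection{The reduced algebra and its bimodule}

Let a connected Lie group $G$ act properly on a Poisson manifold $M$ by
$\mathsf L$, with an equivariant momentum map $J$. Assume that $0$ is a
regular value and that the action on
$\iota\colon C=J^{-1}(0)\hookrightarrow M$ is free. Put $X=C/G$ and use
\eqref{eq:haar} with $cg=\mathsf L_{g^{-1}}c$. Let $\star_M$ be a
Hermitian star product on $M$ which is strongly invariant:
\begin{equation}\label{eq:strong}
 J_\xi\star_Mf-f\star_MJ_\xi=\I\lambda\{J_\xi,f\}
 =-\I\lambda\mathcal L_\xi f,\qquad
 \mathcal L_\xi=\tfrac{\mathrm d}{\mathrm dt}\big|_{t=0}
 \mathsf L^*_{\exp t\xi}.
\end{equation}
An invariant neighbourhood of $C$ is equivariantly diffeomorphic to a
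fibrewise star-shaped neighbourhood of $C\times\{0\}$ in
$C\times\mathfrak g^*$, with $J$ as the second projection
\cite[Lem.~3]{BHW}. We replace $M$ by this neighbourhood and write
$\prol$ for the pull-back along the first projection. Put
$\Delta_\xi=\operatorname{tr}\operatorname{ad}_\xi$ and
$\hat J_\xi=J_\xi+\frac{\I\lambda}2\Delta_\xi$. Let $\J$ be the left
ideal of all sums $\sum_af^a\star_M\hat J_a$, where $a$ labels a basis
of $\mathfrak g$.

The following quantized restriction map is due to \cite{BHW}. We recall
the argument, since $M$ is taken to be symplectic there.

\begin{lemma}
For $f\in C^\infty(M)[[\lambda]]$ there is a unique
$\qi f\in C^\infty(C)[[\lambda]]$ with $f-\prol\qi f\in\J$. The map
$\qi=\iota^*+O(\lambda)$ is $G$-equivariant, and each of its orders is
a differential operator followed by $\iota^*$.
\end{lemma}

\begin{proof}
Taylor's formula reads $f=\prol\iota^*f+\sum_a(t^af)J_a$, with
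$(t^af)(c,z)=\int_0^1(\partial_{z_a}f)(c,sz)\D s$. So
$f\equiv\prol\iota^*f+\lambda Wf$ modulo $\J$, where
$\lambda Wf=\sum_a\bigl((t^af)J_a-t^af\star_M\hat J_a\bigr)$. Iteration
gives the solution $\qi=\iota^*\sum_m\lambda^mW^m$. It is differential,
because the normal derivatives of $t^af$ on $C$ are constant multiples
of normal derivatives of $f$.

For uniqueness let $\prol\phi=\sum_af^a\star_M\hat J_a$. In zeroth
order this gives $\phi_0=0$ and $\sum_af^a_0J_a=0$. The Koszul complex
of the coordinates $J_a$ is exact, so $f_0^a=\sum_bf^{ab}J_b$ with
$f^{ab}=-f^{ba}$. Thus $f^a=\sum_bf^{ab}\star_M\hat J_b+O(\lambda)$.
Since $[\hat J_\xi,\hat J_\eta]=\I\lambda\hat J_{[\xi,\eta]}$, we get
$\prol\phi\in\lambda\J$, and $\phi=0$ by induction. Equivariance
follows from uniqueness, as $\J$ is invariant and $\prol$ is
equivariant.
\end{proof}

Thus $\qi$ identifies $C^\infty(M)[[\lambda]]/\J$ with
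$C^\infty(C)[[\lambda]]$. By \eqref{eq:strong}, right multiplication by
an invariant function preserves $\J$. Hence the formulas
\[
 f\triangleright\phi=\qi(f\star_M\prol\phi),\quad
 \phi\bullet u=\qi(\prol\phi\star_M\prol p^*u),\quad
 p^*(u\star v)=(p^*u)\bullet v
\]
define the reduced star product $\star$ on $X$ and an equivariant
bidifferential bimodule structure on $C^\infty(C)[[\lambda]]$, which
restricts to $\E$.

\subsection{The inner product and induced representations}

The inner product of \cite{GW} is the normalized bidifferential form
\begin{equation}\label{eq:red}
 \SP{\phi,\psi}=p_*\qi\bigl(\prol\cc\phi\star_M\prol\psi\bigr)
 =p_*\bigl(\prol\cc\phi\triangleright\psi\bigr).
\end{equation}

\begin{proposition}\label{prop:red}
The reduced star product is Hermitian, \eqref{eq:red} satisfies
\eqref{eq:axioms}, and
$\SP{\phi,f\triangleright\psi}=\SP{\cc f\triangleright\phi,\psi}$. In
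particular, Theorems~\ref{thm:main} and \ref{thm:unique} apply to
\eqref{eq:red}.
\end{proposition}

\begin{proof}
The operator $\zeta\mapsto\zeta\bullet u$ is equivariant and
differential, so it commutes with integration over $G$. This says
$p_*(\zeta\bullet u)=(p_*\zeta)\star u$, and right linearity follows.

Next we show
\begin{equation}\label{eq:herm}
 \cc{\SP{\phi,f\triangleright\psi}}=\SP{\psi,\cc f\triangleright\phi}.
\end{equation}
By sesquilinearity and locality on $X$ we may take
$\phi,\psi\in C_0^\infty(C)$. For
$F=\prol\cc\phi\star_Mf\star_M\prol\psi$ the claim is
$\cc{p_*\qi F}=p_*\qi\cc F$. Write
$F-\prol\qi F=\sum_af^a\star_M\hat J_a$. The left hand side does not
change under left multiplication by $\prol\sigma$, if
$\sigma\in C_0^\infty(C)$ equals $1$ near $\supp\phi$. So we may assume
that the $f^a$ are supported over $\supp\sigma$. By \eqref{eq:strong},
\[
 \cc{f^a\star_M\hat J_a}
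 =\cc{f^a}\star_M\hat J_a-\I\lambda(\mathcal L_a+\Delta_a)\cc{f^a},
 \quad\text{whence}\quad
 \qi\cc F=\cc{\qi F}
 -\I\lambda\sum\nolimits_a(\mathcal L_a+\Delta_a)\,\qi\cc{f^a}.
\]
Differentiating $p_*\mathsf L_g^*=(\det\Ad_g)^{-1}p_*$ gives
$p_*(\mathcal L_a+\Delta_a)=0$ on $C_0^\infty(C)$. This proves
\eqref{eq:herm}. The case $f=1$ is the symmetry in \eqref{eq:axioms},
and the formula for the adjoint of $f$ follows.

Finally, take $\phi=\epsilon$ and
$\psi=\epsilon\bullet\SP{\epsilon,\epsilon}^{-1}$, so that
$\SP{\phi,\psi}=\SP{\psi,\phi}=1$. By \eqref{eq:axioms} we have
$\SP{\phi\bullet u,\psi\bullet v}=\cc u\star v$ and
$\SP{\psi\bullet v,\phi\bullet u}=\cc v\star u$. These are conjugate to
each other, so $\star$ is Hermitian.
\end{proof}

\begin{remark}[Rieffel induction]\label{rem:rieffel}
Let $\A$ have a unital $^*$-representation on a pre-Hilbert module
$\mathcal H$ over a $^*$-algebra $\mathcal D$. Equip
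$\E\otimes_\A\mathcal H$ with
$\SP{\phi\otimes x,\psi\otimes y}=\SP{x,\SP{\phi,\psi}y}$ and divide by
the degeneracy space. By Proposition~\ref{prop:red} this gives a
$^*$-representation of $(C^\infty(M)[[\lambda]],\star_M)$, functorial
in $\mathcal H$ \cite[Sect.~4]{BW05}. The Gram matrix of vectors
$\sum_i\phi_{mi}\otimes x_{mi}$ is the image of that of the $\phi_{mi}$
under the map
\[
 \Phi(A)_{mm'}=\sum\nolimits_{i,i'}\SP{x_{mi},A_{mi,m'i'}\,x_{m'i'}},
\]
which sends Hermitian squares to sums of Gram matrices of $\mathcal H$.
By Corollary~\ref{cor:cp}, the induced inner product is completely
positive provided the functionals $\omega\circ\Phi$, for $\omega$
positive, obey the continuity convention. This is the induction functor
of \cite[Rem.~6.18]{GW}. Section~\ref{sec:example} shows that the
convention is needed here as well.
\end{remark}

\subsection{The $^*$-involution of a density}

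Let $\mu$ be a formal series of real densities on $C$ with $\mu_0>0$
and $\mathsf L_{g^{-1}}^*\mu=(\det\Ad_g)^{-1}\mu$. The left Haar
measure obeys the same rule under right translations. So in every local
trivialization $\mu$ is the product of $\mathrm dg$ and one real series
of densities $\Omega$ on $X$, with $\Omega_0>0$. Put
$\tau(v)=\int_Xv\,\Omega$. For $\phi,\psi\in C_0^\infty(C)[[\lambda]]$
we then have
\[
 \SP{\phi,\psi}_\mu:=\int_C\qi(\prol\cc\phi\star_M\prol\psi)\,\mu
 =\tau(\SP{\phi,\psi}).
\]
This scalar product is Hermitian, and it is positive definite by its
lowest order. We recover \cite[Thm.~4.17]{GW} by taking the KMS
relation of \cite[Prop.~4.18]{GW} as a definition.

\begin{proposition}
For $u\in\A$ there is a unique $u^*\in\A$ with
$\SP{\phi,\psi\bullet u}_\mu=\SP{\phi\bullet u^*,\psi}_\mu$. The map
$u\mapsto u^*$ is a $^*$-involution, and $u^*=\cc{I(u)}$ for a series
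of differential operators $I=\id+O(\lambda)$.
\end{proposition}

\begin{proof}
For $v\in C_0^\infty(X)[[\lambda]]$, integration by parts gives
$\tau(v\star u)=\int v\,P(u)\,\Omega_0$ and
$\tau(u\star v)=\int v\,P'(u)\,\Omega_0$, with series of differential
operators $P,P'=\id+O(\lambda)$. Then $I=(P')^{-1}P$ satisfies
$\tau(v\star u)=\tau(I(u)\star v)$. For $v=\SP{\phi,\psi}$ this is the
required identity with $u^*=\cc{I(u)}$. Since $\A$ acts faithfully,
uniqueness and the rules of an involution are inherited from the
adjoints of operators.
\end{proof}

\section{An example}\label{sec:example}

We conclude by showing that Theorem~\ref{thm:main} becomes false if
discontinuous functionals are admitted. Let
$\mathbb T=\mathbb{R}/\mathbb{Z}$, $X=\mathbb T^3$ and
$C=X\times\mathbb T$, and leave the product, the module and the inner
product undeformed. This is the reduction of $X\times T^*\mathbb T$
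with the zero Poisson structure on $X$.

\begin{proposition}
There are $\phi\in C^\infty(C)$ and a $\mathbb{C}[[\lambda]]$-linear
functional $\omega$ on $\A$ such that $\omega(\cc uu)\ge0$ for all
$u\in\A$, but $\omega(\SP{\phi,\phi})=-\lambda$.
\end{proposition}

\begin{proof}
For $s\ge3$ choose real linear forms $\ell_1,\dots,\ell_s$ on
$\mathbb{R}^3$, any three of them independent. Let $Z_s$ be the union
of the lines $\ell_i=\ell_j=0$, $i\neq j$, known as a star
configuration. The polynomials $q_{s,i}=\prod_{j\ne i}\ell_j$ vanish on
$Z_s$. We need two facts about them.

First, every homogeneous polynomial $q$ of degree at most $s-1$ which
vanishes on $Z_s$ lies in their span. Indeed, on the plane $\ell_i=0$
it vanishes on $s-1$ lines, so it equals a multiple $c_iq_{s,i}$ there.
Then $q-\sum_ic_iq_{s,i}$ vanishes on $s$ planes and is zero.

Second, the products $q_{s,i}q_{s,j}$ with $i\le j$ are linearly
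independent. A relation between them amounts to
$\sum_{i\le j}c_{ij}/(\ell_i\ell_j)=0$. The double poles give
$c_{ii}=0$. Multiplying by $\ell_i\ell_j$ and approaching a non-zero
point of the line $\ell_i=\ell_j=0$ then gives $c_{ij}=0$.

Suppose that $\sum_iq_{s,i}^2=\sum_{m=1}^nf_mg_m$ near $0$, with smooth
$f_m,g_m$ vanishing on $Z_s$. As $Z_s$ is a cone, their homogeneous
Taylor terms vanish on $Z_s$ too. By the two facts, comparing the terms
of degree $2s-2$ writes the $s\times s$ identity matrix as a sum of $n$
matrices of rank at most two. Hence $n\ge s/2$.

Now place $Z_s$, near its origin, in the $s$-th of a sequence of
disjoint coordinate balls in $X$. Let $Z$ be the union of these pieces
and $\mathcal I\subseteq C^\infty(X)$ its vanishing ideal. Choose real
bump functions $b_s$ supported in the balls and equal to a non-zero
constant near the centres. We take them so small that
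\[
 \phi(x,y)=\sum_{s\ge3}b_s(x)\sum_{k=1}^sq_{s,k}(x)\,w_k(y)
\]
is smooth. Then $a=\SP{\phi,\phi}=\sum_sb_s^2\sum_kq_{s,k}^2$ lies in
$\mathcal I$. By the bound $n\ge s/2$, it does not lie in the span
$\mathcal I^2$ of products of two elements of $\mathcal I$. So there is
a linear functional $L$ on $C^\infty(X)$, real on real functions, with
$L(\mathcal I^2)=0$ and $L(a)=-1-\int_Xa$.

Let $\omega_0$ be a sum of point evaluations, with summable positive
weights, over a countable dense subset of $Z$. Put
$\omega=\omega_0+\lambda(L+\int_X)$, so that $\omega(a)=-\lambda$. If
$u$ starts with $\lambda^ru_r\ne0$, then $\omega(\cc uu)$ is real. It
starts with $\lambda^{2r}\omega_0(|u_r|^2)>0$ if $u_r\notin\mathcal I$,
and with $\lambda^{2r+1}\int_X|u_r|^2>0$ if $u_r\in\mathcal I$.
\end{proof}

If $x$ is the cyclic vector of the GNS representation of $\omega$, then
$\SP{\phi\otimes x,\phi\otimes x}=-\lambda$. Thus the induction of
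Remark~\ref{rem:rieffel} does not preserve positivity on arbitrary
pre-Hilbert spaces.

\end{document}
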